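\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title{The ramification of CM lifts of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every abelian variety over $\overline{\F}_p$ is isogenous to the reduction of a CM abelian variety. We determine how much ramification such a lift can require in dimension $g$. The optimal bound is $2^{g-1}$ when $p=2$. For a fixed odd $p$, its logarithm has order of magnitude $g/(\log g)^2$, and for odd $p>g$ we give an exact formula.

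The proof also shows that, for odd $p$, the double logarithm of the degree of the compositum of all extensions of $\Q_p$ of degree at most $m$ has order of magnitude $\sqrt m$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic consequence of the work of Honda and Tate \cite{Ho}, \cite{Ta2} is that an abelian variety over a finite field becomes isogenous, after a finite extension, to the reduction of an abelian variety with complex multiplication. Such a lift cannot in general be defined over the Witt vectors. The aim of this paper is to find out how large an extension is needed.

To make this precise, let $k=\overline{\F}_p$ and let $k'$ be either $k$ or a finite subfield of $k$. Let $A$ be an abelian variety of dimension $g$ over $k'$, and let $K$ be a finite extension of $W(k')[1/p]$ with residue field $k_K$. We say that $A$ has a \emph{CM lift up to isogeny over $K$} if there is an abelian scheme $\mathcal{A}$ over $\mathcal{O}_K$ whose special fiber is isogenous to $A\otimes k_K$, and such that $\End^0(\mathcal{A})$ contains a CM algebra (a product of CM fields) of degree $2g$.

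We write $d(A)$ for the least degree $[K:W(k')[1/p]]$ of such a field. When $k'=k$ this is the least absolute ramification index of a CM lift, and we denote it by $e(A)$. Set
$$E_p(g)=\max_{A/k}e(A),\qquad D_p(g)=\max_{k'\text{ finite}}\ \max_{A/k'}d(A),$$
where $A$ runs over abelian varieties of dimension $g$. Clearly $E_p(g)\leq D_p(g)$.

Much is known about the qualitative form of the lifting theorem. Oort \cite{Oo} showed that the isogeny cannot be omitted; for later work on lifting without an isogeny, see \cite{KLSS} and \cite{Ya}. Chai, Conrad and Oort \cite{CCO} showed that over a normal base the extension of the residue field cannot be omitted either, and that the obstruction comes from a reflex field. The theorem has also been extended to Shimura varieties, by Kisin \cite{Ki2} at hyperspecial level and by Zhou \cite{Zh} at parahoric level for residually split groups.

On the quantitative side, a reflex field has degree at most $2^g$, and this gives $D_p(g)\leq 2^g$. We know of no better general bound in the literature, and of no previous study of the growth of $E_p(g)$. The difficulty is that the CM type of the lift may be chosen, so one has to compare exponentially many reflex fields.

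For a positive integer $N=2^a\prod_i\ell_i^{a_i}$, where the $\ell_i$ are the odd primes dividing $N$, put
$$\psi(N)=\lfloor 2^{a-1}\rfloor+\max\Big(1,\sum_i\ell_i^{a_i}\Big).$$
Our main result is the following.

\begin{thm}\label{main}
i) We have $E_p(g)\leq 2^{g-1}$ for all $p$ and $g$, with equality when $p=2$.

ii) Let $p$ be odd. There are an absolute constant $C$ and a constant $c_p>0$ such that, for all $g\geq2$,
$$c_p\frac{g}{(\log g)^2}\leq\log E_p(g)\leq\log D_p(g)\leq C\frac{g}{(\log g)^2}.$$

iii) If $p$ is odd and $p>g$, then $E_p(g)=\max\{N:\psi(N)\leq g\}$.
\end{thm}

Thus exponential growth occurs only in characteristic $2$. The values in iii) begin with $1,2,4,6,12$. Part ii) gives the order of magnitude of $\log E_p(g)$, but we do not obtain an asymptotic formula. We also do not study the residue degree separately from the ramification.

The exponent $2$ in part ii) reflects the following property of local fields.

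\begin{thm}\label{second}
Let $p$ be odd, and let $\Q_p^{(m)}$ be the compositum of all extensions of $\Q_p$ of degree at most $m$. There are an absolute constant $C$ and a constant $c_p>0$ such that, for all large $m$,
$$\exp(c_p\sqrt m)\leq\log_p[\Q_p^{(m)}:\Q_p]\leq\exp(C\sqrt m).$$
\end{thm}

We now indicate how the proofs go. By $p$-adic Hodge theory, $e(A)$ is the size of the smallest inertia orbit on the set of CM types compatible with $A$. When $p$ is odd, the upper bound is obtained in two steps.

1) Choose one embedding of the CM algebra for each conjugate pair of $p$-adic places. There is a compatible CM type which is fixed by every element of wild inertia fixing these embeddings. This reduces the problem to bounding a compositum of local fields whose degrees add up to at most $g$.

2) Write the Galois action on the embeddings of a wild extension in triangular form, and regard the entries for a set of generators as indeterminates. In degree $m$, a layer of the tower with about $b$ indeterminates enters the resulting polynomials with degree about $m/b$. There are therefore only $\exp(O(\sqrt m))$ monomials, and this bounds the compositum of all the fields at once.

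The main contribution in 2) comes from the layers with $b$ near $\sqrt m$. For the lower bound we construct extensions with such a layer, using wreath products and a free pro-$p$ Galois group, and we realize them as completions of the endomorphism field of an abelian variety.

The paper is organized as follows. Section 2 collects the facts on local Galois groups that we use. In section 3 we express $e(A)$ in terms of CM types and construct isogeny classes with prescribed local behavior. Section 4 contains the upper bound for composita, and section 5 the matching construction. The two theorems are proved in section 6.

\section{Preliminaries}

\subsection{} Let $\Gamma=\Gal(\Qpbar/\Q_p)$, with inertia subgroup $I$ and wild inertia subgroup $P$. We put $L=W(k)[1/p]$ and identify its absolute Galois group with $I$. For a finite extension $M\subset\Qpbar$ of $\Q_p$ we write $\Gamma_M=\Gal(\Qpbar/M)$ and $\deg M=[M:\Q_p]$. The group $\Gamma_M$ is prosolvable, and its tame quotient is an extension of one procyclic group by another. We will also use the following two results.

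\begin{thm}\label{local}
i) {\rm(Jannsen, \cite[Theorem 7.4.1]{NSW})} The group $\Gamma_M$ is topologically generated by $\deg M+2$ elements.

ii) {\rm(Shafarevich, \cite[Theorem 7.5.11]{NSW})} If $M$ contains no primitive $p$-th root of unity, the maximal pro-$p$ quotient of $\Gamma_M$ is free of rank $\deg M+1$.
\end{thm}

For $p\nmid e$, there are $e$ subfields of $\Qpbar$ with ramification index $e$ and given residue degree. Hence there are at most $y^3$ tamely ramified subfields of degree at most $y$.

\subsection{}\label{groups} We need two standard facts about permutation groups. A finite solvable primitive permutation group is a group of affine transformations of a vector space over a prime field, whose linear parts act irreducibly. By Landau's theorem \cite{La}, a permutation of $n$ letters has order at most $\exp(O(\sqrt{n\log n}))$.

All implied constants below are absolute.

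\section{CM lifts and CM types}

\subsection{} Let $A$ be an abelian variety of dimension $g$ over $k'$. By \cite{Ta2}, $\End^0(A)$ contains a CM algebra $F$ of degree $2g$. We fix one, and write a bar for its complex conjugation.

There is a polarization of $A$ whose Rosati involution induces conjugation on $F$. Indeed, let $\lambda_0$ be any polarization, and let $b_1=1,b_2,\dots,b_{2g}$ be an orthogonal basis of $F$ for the form $\mathrm{tr}(x\bar y)$. A positive multiple $\lambda$ of $\sum_j\mathrm{tr}(b_j\bar b_j)^{-1}b_j^\vee\lambda_0b_j$ has the required property.

Put $\Omega=\Hom(F,\Qpbar)$. Conjugation acts freely on $\Omega$ and commutes with $\Gamma$. The $\Gamma$-orbits are the sets $\Omega_v=\Hom_{\Q_p}(F_v,\Qpbar)$, for the places $v|p$ of $F$. Up to isogeny, $A[p^\infty]$ is a product of factors indexed by these places. Let $d_v$ be the dimension of the factor at $v$. Its height is $\#\Omega_v$, and the polarization $\lambda$ shows that $d_v+d_{\bar v}=\#\Omega_v$.

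\begin{definition}
A subset $\Phi\subset\Omega$ is a \emph{compatible type} if $\Omega=\Phi\sqcup\bar\Phi$ and $\#(\Phi\cap\Omega_v)=d_v$ for all $v|p$.
\end{definition}

To give a compatible type is to make the following independent choices. For each pair $\{v,\bar v\}$ with $v\neq\bar v$, we choose a subset of $\Omega_v$ with $d_v$ elements. For each $v=\bar v$, we choose one element from each conjugate pair in $\Omega_v$.

\subsection{} The next proposition is essentially known; compare the residual reflex condition of \cite[Chapter 2]{CCO}. We include a proof because we need to control the base field exactly. The lift is constructed from an admissible filtration, as in \cite[\S2.2]{Ki2} and \cite[\S9]{Zh}.

\begin{prop}\label{criterion}
i) Let $K$ be a finite extension of $W(k')[1/p]$ whose absolute Galois group stabilizes a compatible type $\Phi$. Then $A$ has a CM lift up to isogeny over $K$.

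ii) If $k'=k$, then $e(A)$ is the minimum of $\#(I\cdot\Phi)$ over all choices of $F$ and all compatible types $\Phi$.
\end{prop}

\begin{proof}
i) Let $D$ be the contravariant Dieudonn\'e isocrystal of $A\otimes k_K$. It is free of rank one over $F\otimes_{\Q}W(k_K)[1/p]$, and it decomposes as $\bigoplus_vD_v$. Frobenius permutes the factors of $F_v\otimes_{\Q_p}W(k_K)[1/p]$ transitively. Hence every $F$-stable subisocrystal of $D$ is a sum of some of the $D_v$.

The sum of the eigenlines in $D_{\overline K}$ indexed by $\Phi$ descends to a subspace $\mathrm{Fil}^1\subset D_K$. The Hodge number and the Newton number of $D_v$ are both equal to $d_v$. The Harder--Narasimhan filtration of the filtered isocrystal $D$ is $F$-stable, so it is trivial. Thus $D$ is weakly admissible.

A weakly admissible filtered isocrystal with jumps in $\{0,1\}$ comes from a $p$-divisible group $\mathscr{G}$ over $\mathcal{O}_K$, by \cite{CF} and \cite[Corollary 2.2.6]{Ki1}. Morphisms of such filtered isocrystals come, after multiplication by a power of $p$, from morphisms of $p$-divisible groups \cite{Ta1}. The special fiber of $\mathscr{G}$ is isogenous to $(A\otimes k_K)[p^\infty]$, so it is the $p$-divisible group of an abelian variety isogenous to $A\otimes k_K$. The Serre--Tate theorem now gives a formal abelian scheme $\mathcal{A}$ over $\mathcal{O}_K$, on which $F$ acts up to isogeny.

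The form on $D$ defined by $\lambda$ pairs the eigenline of $\tau\in\Omega$ with that of $\bar\tau$. Since $\Phi\cap\bar\Phi=\emptyset$, the subspace $\mathrm{Fil}^1$ is Lagrangian. Hence a multiple of $\lambda$ lifts to $\mathcal{A}$. By Grothendieck's existence theorem, $\mathcal{A}$ and its endomorphisms are algebraizable.

ii) By i), $e(A)$ is at most the stated minimum. Conversely, let $\mathcal{A}$ be a lift over $K$ with complex multiplication by $F$. Reduction embeds $F$ in $\End^0(A)$. The characters of $F$ on the invariant differentials of $\mathcal{A}_{\overline K}$ form a CM type $\Phi$, which is stable under the Galois group of $K$. It is compatible, because a $p$-divisible group over $\mathcal{O}_K$ and its special fiber have the same dimension. Therefore $\#(I\cdot\Phi)\leq[K:L]$.
\end{proof}

\subsection{} We now construct the isogeny classes that will give the lower bounds.

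\begin{prop}\label{global}
Let $M_1,\dots,M_n$ be finite extensions of $\Q_p$, where $n\geq1$ and $\deg M_1\neq2$. Let $R/R^+$ be a quadratic extension of finite extensions of $\Q_p$, and suppose that
$$g\geq\max\Big(2,\ \deg R^++\sum_i\deg M_i\Big).$$
Then there is a simple abelian variety $A$ of dimension $g$ over $k$ such that $e(A)$ is the least size of the $I$-orbit of a tuple $(\tau_1,\dots,\tau_n,\Psi)$. Here $\tau_i$ is an embedding of $M_i$ in $\Qpbar$, and $\Psi$ consists of one extension to $R$ of each embedding of $R^+$.

The same statement holds with $R$, $R^+$ and $\Psi$ omitted.
\end{prop}

\begin{proof}
By adding copies of $\Q_p$ to the list of the $M_i$, we may assume that $g=\deg R^++\sum_i\deg M_i$.

By weak approximation and Krasner's lemma, there is a totally real field $F^+$ of degree $g$ with $F^+\otimes\Q_p\cong R^+\times\prod_iM_i$, in which three auxiliary primes have splitting types $(g)$, $(1,g-1)$ and $(1,\dots,1)$. The Galois group of $F^+$ is then doubly transitive, so its only proper subfield is $\Q$.

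Choose a totally negative $\alpha\in F^+$ which is a square in each $M_i$ and whose square root generates $R$ over $R^+$. We also require $\alpha$ to be a square at one place above the third auxiliary prime and a non-square at another. This prevents $F=F^+(\sqrt\alpha)$ from containing an imaginary quadratic field. Thus $F$ has no proper CM subfield.

Let $v_i,\bar v_i$ be the places of $F$ with completion $M_i$, and let $w$ be the place corresponding to $R$. Put
$$s_{v_i}=1/\deg M_i,\qquad s_{\bar v_i}=1-s_{v_i},\qquad s_w=1/2.$$
For a suitable power $q_0$ of $p$, there is an integral ideal $\mathfrak{a}$ supported above $p$ with $v(\mathfrak{a})=s_vv(q_0)$ for all $v|p$. Write $\mathfrak{a}^h=(\beta)$ with $h\geq1$. Then $\pi=q_0^h\beta/\bar\beta$ is a Weil $q$-number for $q=q_0^{2h}$, and $v(\pi)/v(q)=s_v$. Since $s_{v_1}\neq s_{\bar v_1}$, no power of $\pi$ is real. Hence $\Q(\pi^r)=F$ for all $r\geq1$.

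All the numbers $s_v[F_v:\Q_p]$ are integers. By Honda--Tate theory \cite{Ta2}, $\pi$ therefore defines an abelian variety of dimension $g$ whose base change $A$ to $k$ has $\End^0(A)=F$ and $d_v=s_v[F_v:\Q_p]$. Since $d_{v_i}=1$, the compatible types correspond $I$-equivariantly to the tuples in the statement. The result follows from Proposition \ref{criterion} ii).
\end{proof}

\section{Composita of local fields}

In this section and the next, $p$ is odd.

\subsection{} Let $M\subset\Qpbar$ be a finite extension of $\Q_p$. A \emph{tower} for $M$ is a chain
$$K_0\subsetneq K_1\subsetneq\dots\subsetneq K_s=M,$$
where $K_0$ is the maximal tamely ramified subfield of $M$ and no step has an intermediate field. We write $m_i=\deg K_i$ and $[K_i:K_{i-1}]=p^{a_i}$.

For $y\geq2$, we say that $M$ is \emph{$y$-small} if it has a tower with $s\geq1$, $m_{s-1}\leq y$ and $m_s\leq y^2$.

\begin{prop}\label{small}
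There is an absolute constant $C_0>0$ such that the compositum of all $y$-small fields has degree at most $p^{\exp(C_0\sqrt y)}$ over $\Q_p$.
\end{prop}

The proof uses a description of iterated wreath products by triangular polynomial maps. For Sylow subgroups of symmetric groups, such a description goes back to Kaloujnine \cite{Ka}.

\begin{proof}
\textit{Step 1: Triangular form.} Consider a tower as in the definition of a $y$-small field. Put $G=\Gamma_{K_0}$ and $H_i=\Gamma_{K_i}$. We have $P\subset G$, and $H_iP=G$ because $K_i/K_0$ is totally wildly ramified.

The group $H_{i-1}$ acts primitively on $H_{i-1}/H_i$. By \S\ref{groups}, this set is an affine space under an irreducible representation $V_i=\F_p^{a_i}$ of $H_{i-1}$. The normal pro-$p$ subgroup $P\cap H_{i-1}$ acts trivially on $V_i$. Since $H_{i-1}/(P\cap H_{i-1})=G/P$, the representation extends to a homomorphism $\rho_i:G\rightarrow G/P\rightarrow GL(V_i)$.

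It follows that $G/H_i\rightarrow G/H_{i-1}$ is a $G$-equivariant $V_i$-torsor. Explicitly, for $z\in H_{i-1}/H_i$, $\gamma\in G$ and $u\in V_i$, we set
$$\gamma z+u=\gamma(z+\rho_i(\gamma)^{-1}u).$$
Choose set-theoretic sections of these torsors which respect the base points. They identify $G/H_s$ with $V_1\times\dots\times V_s$ and its base point with $0$. The action takes the form
\begin{equation}\label{action}
(\gamma x)_i=\rho_i(\gamma)x_i+c_{\gamma,i}(x_1,\dots,x_{i-1})
\end{equation}
for some functions $c_{\gamma,i}:V_1\times\dots\times V_{i-1}\rightarrow V_i$.

We call $(K_0,\rho_1,\dots,\rho_s)$ the \emph{shape} of the tower. Put $a=\sum_ia_i$, so that $p^a\leq y^2$. There are at most $y^3$ choices of $K_0$, and $y^{O(1)}$ choices of the sequence $(a_i)$. Since $G/P$ has two topological generators, there are then at most $p^{2a^2}$ choices of the $\rho_i$. The number of shapes is therefore $\exp(O((\log y)^2))$. It thus suffices to bound the degree over $K_0$ of the compositum of the fields of a single shape by $p^{\exp(O(\sqrt y))}$.

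\textit{Step 2: A universal action.} Fix a shape. By Theorem \ref{local} i), $G$ has a set $\Sigma$ of at most $3m_0$ topological generators. For $\gamma\in\Sigma$ and $z\in V_1\times\dots\times V_{i-1}$, introduce a vector $T_{\gamma,i,z}$ of $a_i$ indeterminates, which we say have \emph{level $i$}. If we put
$$b_i=a_im_{i-1},$$
there are at most $3b_i$ indeterminates of level $i$. Note that
\begin{equation}\label{growth}
2b_i\leq m_i\quad(i\leq s),\qquad m_i\leq b_{i+1}\quad(i<s).
\end{equation}

The characteristic function of $z$ is a polynomial $\delta_z$ of degree at most $p-1$ in each coordinate. Define an operation on tuples of polynomials by
\begin{equation}\label{universal}
(\gamma*x)_i=\rho_i(\gamma)x_i+\sum_z\delta_z(x_1,\dots,x_{i-1})\,T_{\gamma,i,z}.
\end{equation}
Every word $w$ in $\Sigma$, without inverses, then gives a tuple $w*0$ of $a$ polynomials over $\F_p$. For a tower of the given shape, the substitution $T_{\gamma,i,z}=c_{\gamma,i}(z)$ turns (\ref{universal}) into (\ref{action}). So $w*0$ determines the image under $w$ of the base point of $G/H_s$, for all these towers simultaneously.

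There are finitely many such towers, and every element of a finite quotient of $G$ is represented by a word without inverses. Hence the degree of their compositum over $K_0$ is at most the number of distinct tuples $w*0$.

\textit{Step 3: Degrees.} Define
$$\Delta_{ij}=0\quad(i<j),\qquad\Delta_{jj}=1,\qquad\Delta_{ij}=(p-1)\sum_{j\leq r<i}a_r\Delta_{rj}\quad(i>j).$$
By (\ref{universal}) and induction on the length of $w$, each coordinate of $(w*0)_i$ has total degree at most $\Delta_{ij}$ in the indeterminates of level $j$.

We have $\Delta_{j+1,j}=(p-1)a_j$. For $i>j$ we have
$$\Delta_{i+1,j}=(1+(p-1)a_i)\Delta_{ij}\leq p^{a_i}\Delta_{ij}.$$
Since $(p-1)n^2\leq p^n$ for $n\geq1$ and $p\geq3$, it follows that for $j<i\leq s$,
$$\Delta_{ij}\leq(p-1)a_j\frac{m_{s-1}}{m_j}\leq\frac{(p-1)a_j^2}{p^{a_j}}\cdot\frac{y}{b_j}\leq\frac{y}{b_j}.$$
For $j<s$ we also have $\Delta_{jj}=1\leq y/b_j$, by (\ref{growth}). Thus every coordinate of $w*0$ has degree at most $y/b_j$ in the indeterminates of each level $j<s$. It has degree at most one in the indeterminates of level $s$, of which there are at most $3y^2$.

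\textit{Step 4: Counting monomials.} The number $\nu$ of monomials satisfying these bounds is at most
$$(3y^2+1)\prod_{j<s}\binom{3b_j+\lfloor y/b_j\rfloor}{3b_j}.$$
Let $\alpha_j$ be the smaller and $\beta_j$ the larger of the numbers $3b_j$ and $y/b_j$, and put $r_j=\beta_j/\alpha_j$. Since $\alpha_j\beta_j=3y$, the logarithm of the $j$-th binomial coefficient is at most
$$\alpha_j\big(1+\log(2r_j)\big)=\sqrt{3y}\cdot\frac{1+\log(2r_j)}{\sqrt{r_j}}.$$
Now $r_j=(3b_j^2/y)^{\pm1}\geq1$. By (\ref{growth}), the number $3b_j^2/y$ is multiplied by at least $4$ when $j$ increases by one. Hence $\sum_j(1+\log(2r_j))/\sqrt{r_j}$ is bounded by an absolute constant, and $\nu\leq\exp(O(\sqrt y))$.

There are at most $p^{a\nu}$ tuples $w*0$, and $a=O(\log y)$. This is the required bound.
\end{proof}

\subsection{} We will apply the proposition in the following form.

\begin{cor}\label{compositum}
Let $g\geq2$, and let $M_1,\dots,M_n\subset\Qpbar$ be finite extensions of $\Q_p$ with $\sum_i\deg M_i\leq g$. Then
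$$\log\Big[P:P\cap\bigcap_i\Gamma_{M_i}\Big]=O\Big(\frac{g}{(\log g)^2}\Big).$$
\end{cor}

\begin{proof}
If $p>g$, the $M_i$ are tamely ramified and the index is $1$. In general the index is at most $\prod_i\deg M_i\leq2^g$. We may therefore assume that $p\leq g$ and that $g$ is large. Put $y=(\log g)^2/(4C_0^2)$.

Let $M$ be one of the given fields, and choose a tower for it. Let $j$ be the largest index with $m_{j-1}\leq y$ and $m_j\leq y^2$, or $j=0$ if there is none. Put $M'=K_j$; this field is $y$-small or tamely ramified.

We claim that $\log[K_i:K_{i-1}]\leq m_i/y$ for $i>j$. If $m_{i-1}>y$, this follows from $[K_i:K_{i-1}]=m_i/m_{i-1}$. Otherwise $m_i>y^2$, and $\log m_i\leq\sqrt{m_i}\leq m_i/y$. Summing over $i>j$, we obtain $\log[M:M']\leq2\deg M/y$.

The group $P$ fixes every tamely ramified field. By Proposition \ref{small}, the subgroup of $P$ fixing all the fields $M'$ therefore has index at most $p^{\sqrt g}$. So the logarithm of the index in the statement is at most $\sqrt g\log g+2g/y$.
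\end{proof}

\section{Independent wild extensions}

\subsection{} In Proposition \ref{global}, the embeddings $\tau_i$ may be chosen so as to make the orbit small. For a lower bound we therefore need fields which are independent for \emph{every} choice of embeddings.

\begin{prop}\label{independent}
Let $p$ be odd and $f\geq2$. There is a family of at least $2^f/(f(f+1))$ extensions of $\Q_p$, each of degree divisible by $p$ and at most $p^2f^2$, with the following property. For any $n$ distinct members $M_1,\dots,M_n$ of the family and any embeddings $\tau_i:M_i\rightarrow\Qpbar$, the $I$-orbit of $(\tau_1,\dots,\tau_n)$ has at least $p^n$ elements.
\end{prop}

\begin{proof}
\textit{Step 1: A wreath product.} Put $h=\lfloor f/2\rfloor$, and let $t$ be the least power of $p$ greater than $h$. Then $t\leq pf$. Let $\langle s\rangle$ be a cyclic group of order $t$, and set
$$B=\F_p[s]/(s^t-1)=\F_p[u]/(u^t),\quad u=s-1,\qquad U=B\rtimes\langle s\rangle.$$
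Thus $U=\Z/p\wr\Z/t$, and it acts transitively on a set $X$ of $pt$ points. The element $\epsilon=u^{t-1}=1+s+\dots+s^{t-1}$ of $B$ is central in $U$. It has order $p$ and has no fixed point on $X$.

For $j\geq2$, the $j$-th term of the lower central series of $U$ is $u^{j-1}B$. The $t$-fold commutator
$$[w_{t-1},[\dots,[w_1,w_0]\dots]]$$
is therefore multilinear, with values in $\langle\epsilon\rangle$. In particular, it depends only on the images of the $w_j$ in the Frattini quotient $\overline U$ of $U$. Let $b\in U$ be the element $1$ of $B$, so that $b$ and $s$ give a basis of $\overline U$. For $w_0=b$ and $w_1=\dots=w_{t-1}=s$, the commutator is $\epsilon$.

\textit{Step 2: The fields.} Let $K_0$ be the unramified extension of $\Q_p$ of degree $f$, and let $\mathfrak{F}$ be the maximal pro-$p$ quotient of $\Gamma_{K_0}$. It is free of rank $f+1$, by Theorem \ref{local} ii). The logarithm gives an isomorphism of $\Gal(K_0/\Q_p)$-modules
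$$K_0^\times/K_0^{\times p}\cong\F_p\oplus\mathcal{O}_{K_0}/p.$$
By class field theory and the normal basis theorem, $\Hom(\mathfrak{F},\F_p)$ has a basis $\xi,(\chi_i)_{i\in\Z/f}$ such that $\Gal(K_0/\Q_p)$ fixes $\xi$ and permutes the $\chi_i$ by translating the index. Choose free generators $z,(x_i)_{i\in\Z/f}$ of $\mathfrak{F}$ dual to this basis.

For a subset $S\subset\Z/f$ with $h$ elements, define a surjection $\rho_S:\mathfrak{F}\rightarrow U$ by
$$\rho_S(z)=b,\qquad\rho_S(x_i)=s\quad(i\in S),\qquad\rho_S(x_i)=1\quad(i\notin S).$$
The transitive $\Gamma_{K_0}$-set $X$ obtained in this way corresponds to an extension $M_S$ of $K_0$, with $\deg M_S=fpt\leq p^2f^2$. Our family consists of the $M_S$, where $S$ runs through representatives for the $h$-element subsets modulo translation. It has at least $\binom{f}{h}/f\geq2^f/(f(f+1))$ members.

\textit{Step 3: Independence.} Let $\tau_j$ be an embedding of $M_{S_j}$ for $j=1,\dots,n$, where the $S_j$ are distinct representatives. The $\Gamma_{K_0}$-orbit of $\tau_j$ can be identified with $X$, with the action given by a conjugate $\rho'_j$ of $\rho_{S_j}$ under an element of $\Gamma$. The induced homomorphism $\mathfrak{F}\rightarrow\overline U$ has coordinates $(\xi,\sum_{i\in S'_j}\chi_i)$, where $S'_j$ is a translate of $S_j$. By our choice of representatives, the $S'_j$ are distinct.

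Since $t-1\geq h$, we may list the elements of $S'_j$, with repetitions if necessary, as $i_1,\dots,i_{t-1}$. Put
$$\gamma_j=[x_{i_{t-1}},[\dots,[x_{i_1},z]\dots]].$$
By Step 1, $\rho'_j(\gamma_j)=\epsilon$. If $l\neq j$, some $i\in S'_j$ does not lie in $S'_l$, as the two sets have the same size. Then $\rho'_l(x_i)$ is trivial in $\overline U$, and so $\rho'_l(\gamma_j)=1$.

Each $\gamma_j$ lifts to a commutator in $\Gamma_{K_0}$, and hence to an element of $I$. The products $\prod_j\gamma_j^{n_j}$ with $0\leq n_j<p$ send $(\tau_1,\dots,\tau_n)$ to $p^n$ distinct tuples.
\end{proof}

\section{Proofs of the main theorems}

\subsection{} We first deal with supersingular $A$ over $k$. Such an $A$ is isogenous to a power of a supersingular elliptic curve. We may then take $F=F_0^g$, where $F_0$ is an imaginary quadratic field in which $p$ is inert. Inertia acts trivially on $\Omega$, so $e(A)=1$.

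If $A$ is not supersingular, then for any choice of $F$ there is a place $v|p$ with $d_v\neq\#\Omega_v/2$. In particular $v\neq\bar v$.

\begin{proof}[Proof of Theorem \ref{main} i)]
We may assume that there is a place $v\neq\bar v$. Fix $\tau\in\Omega_v$. Interchanging $\tau$ and $\bar\tau$ is an involution on the set of all $2^g$ CM types, and it sends compatible types to incompatible ones. There are thus at most $2^{g-1}$ compatible types, and $e(A)\leq2^{g-1}$ by Proposition \ref{criterion}.

Now let $p=2$; we may assume $g\geq2$. Let $R^+$ be the unramified extension of $\Q_2$ of degree $g-1$, with Frobenius $\sigma$. Choose $\theta\in\mathcal{O}_{R^+}$ whose reduction generates a normal basis over $\F_2$, and put $R=R^+(\sqrt{1+2\theta})$. For a non-empty subset $J\subset\Z/(g-1)$, we have
$$\prod_{j\in J}(1+2\sigma^j\theta)\equiv1+2\sum_{j\in J}\sigma^j\theta\not\equiv1\pmod4.$$
A square in $W(k)$ which is congruent to $1$ modulo $2$ is congruent to $1$ modulo $4$. Hence the conjugates of $1+2\theta$ are independent in $L^\times/L^{\times2}$.

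It follows that $I$ acts on their square roots by arbitrary changes of sign. It therefore permutes the $2^{g-1}$ sets $\Psi$ of Proposition \ref{global} transitively. Applying that proposition with $n=1$ and $M_1=\Q_2$, we obtain an $A$ with $e(A)=2^{g-1}$.
\end{proof}

\subsection{} For odd $p$ we choose the compatible type by means of the following lemma.

\begin{lemma}\label{subset}
Let $Q$ be a finite $p$-group acting on a finite set $Y$, with all orbits of the same size, and let $\tau\in Y$. For every integer $d$ with $0\leq d\leq\#Y$, there is a subset of $Y$ with $d$ elements which is preserved by the stabilizer $Q_\tau$.
\end{lemma}

\begin{proof}
We may assume $d<\#Y$. Choose a chain $Q_\tau=Q_0\subset Q_1\subset\dots\subset Q_a=Q$ in which each group is normal of index $p$ in the next. The set $Q_{i+1}\tau$ is the union of $p$ orbits of $Q_i$, each of size $p^i$.

Write $d=\sum_{i=0}^an_ip^i$ with $0\leq n_i<p$ for $i<a$. For each $i<a$, take $n_i$ of the $Q_i$-orbits in $Q_{i+1}\tau\setminus Q_i\tau$. Take also $n_a$ of the $Q$-orbits in $Y\setminus Q\tau$. These sets are disjoint and $Q_\tau$-stable, and their union has $d$ elements.
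\end{proof}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Let $A$ be an abelian variety of dimension $g$ over a finite field, and choose $F$ as in section 3. For each pair $\{v,\bar v\}$ with $v\neq\bar v$, pick one of the two places, say $v$, and an embedding $\tau_v\in\Omega_v$. The degrees of the fields $\tau_v(F_v)$ add up to at most $g$.

Since $P$ is normal in $\Gamma$, its orbits on $\Omega_v$ all have the same size. By Lemma \ref{subset}, there is a subset of $\Omega_v$ with $d_v$ elements which is preserved by the stabilizer of $\tau_v$ in $P$.

Suppose next that $v=\bar v$. The $P$-orbits on $\Omega_v$ have odd size, so none of them is stable under conjugation. We choose one orbit from each conjugate pair.

These choices define a compatible type $\Phi$ which is fixed by every element of $P$ fixing all the $\tau_v$. By Corollary \ref{compositum},
$$\log\#(P\cdot\Phi)=O(g/(\log g)^2).$$
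Let $\overline\Gamma$ and $\overline P$ be the images of $\Gamma$ and $P$ in the symmetric group on $\Omega$. The quotient $\overline\Gamma/\overline P$ is an extension of one cyclic group by another, and each of these has order at most that of a permutation of $2g$ letters. By \S\ref{groups}, $\log[\overline\Gamma:\overline P]=O(\sqrt{g\log g})$. Hence $\log\#(\Gamma\cdot\Phi)=O(g/(\log g)^2)$, and the upper bound follows from Proposition \ref{criterion} i).

For the lower bound, let $g$ be large and put
$$f=\lceil2\log_2g\rceil,\qquad n=\lfloor g/(p^2f^2)\rfloor.$$
The family of Proposition \ref{independent} has at least $n$ members. Apply Proposition \ref{global} to $n$ of them, with $R$ omitted. This gives an $A$ of dimension $g$ with $e(A)\geq p^n$, as required.

To include the finitely many remaining values of $g$, it is enough to check that $E_p(g)\geq2$ for $g\geq2$. This follows from Proposition \ref{global} with $M_1=R^+=\Q_p$ and $R=\Q_p(\sqrt p)$.
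\end{proof}

\subsection{} It remains to treat large $p$ and to prove Theorem \ref{second}.

\begin{proof}[Proof of Theorem \ref{main} iii)]
Let $A$ be non-supersingular of dimension $g$ over $k$, and choose $F$. The centralizer of conjugation in the symmetric group on $\Omega$ has order $2^gg!$, which is prime to $p$. Hence $I$ acts on $\Omega$ through a cyclic group $\langle\gamma\rangle$.

The orbits of $\gamma$ consist of conjugate pairs of distinct orbits, of sizes $m_i$, and of self-conjugate orbits, of sizes $2n_j$. We have $\sum_im_i+\sum_jn_j=g$, and there is at least one pair of distinct orbits.

A self-conjugate orbit lies in some $\Omega_v$ with $v=\bar v$. It can be identified with $\Z/2n_j$, in such a way that $\gamma$ is translation by $1$ and conjugation is translation by $n_j$. Let $2^{r_j}$ be the largest power of $2$ dividing $n_j$. The elements whose residue modulo $2^{r_j+1}$ lies in $\{0,\dots,2^{r_j}-1\}$ include exactly one element of each conjugate pair.

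Extend these choices to a compatible type $\Phi$. It is fixed by $\gamma^N$, where $N$ is the least common multiple of the $m_i$ and the $2^{r_j+1}$. Thus $e(A)\leq N$, and we must show that $\psi(N)\leq g$.

Write $N=2^aN'$ with $N'$ odd, and let $S$ be the sum of the prime powers exactly dividing $N'$. Each of these prime powers divides some $m_i$. Also, the prime powers exactly dividing an integer $m$ have sum at most $m$. Hence $\max(1,S)\leq\sum_im_i$, which settles the case $a=0$. If $a\geq1$, then either $2^{a-1}\leq n_j$ for some $j$, or $2^a$ divides some $m_i$ and $2^a+S\leq\sum_im_i$. In both cases $\psi(N)\leq g$.

Conversely, suppose that $N>1$ and $\psi(N)\leq g$. Then $p\nmid N$. Write $N=2^a\prod_i\ell_i^{a_i}$ and take $M_i=\Q_p(p^{1/\ell_i^{a_i}})$; if $N$ is a power of $2$, take instead the single field $M_1=\Q_p$. If $a\geq1$, take also
$$R^+=\Q_p(p^{1/2^{a-1}})\subset R=\Q_p(p^{1/2^a}).$$
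Proposition \ref{global} applies to these fields, and $I$ acts on their embeddings through a cyclic group of order $N$.

An element of this group which fixes $\tau_i$ has trivial $\ell_i$-part. The element of order two, if there is one, interchanges $\Psi$ with its complement. So every tuple has trivial stabilizer, and we obtain an $A$ with $e(A)=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
An extension of degree at most $m$ is either tamely ramified or $m$-small. The compositum of the tamely ramified ones has degree at most $m^{m^3}$. The upper bound therefore follows from Proposition \ref{small}.

For the lower bound, apply Proposition \ref{independent} with $f=\lfloor\sqrt m/p\rfloor$. All the fields in the family have degree at most $m$, and so
$$\log_p[\Q_p^{(m)}:\Q_p]\geq\frac{2^f}{f(f+1)}.\qedhere$$
\end{proof}

\end{document}
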